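# The 1/N law of intermittency corrections in the spherical shell model for turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spherical shell model couples $N$ replicas of the GOY model through Clebsch-Gordan coefficients. Simulations by Pierotti indicated that its anomalous corrections decay like $1/N$. We prove a law of this form for ensembles at finite time and determine its dependence on the order $p$. For Gaussian initial data and a constant Gaussian force, at any viscosity, number of shells and finite time, the $m$-th cumulant of the energy flux is $N^{1-m}$ times a convergent quantity. Exponents fitted over shells with nonzero mean flux then satisfy $\frac p3\zeta_3-\zeta_p=\mu_N\,p(p-3)/(18N)+O(N^{-2})$, where $\mu_N$ converges and does not depend on $p$. The form of every higher order is also obtained. The proof is non-perturbative. The limits of infinite time and infinite Reynolds number at fixed $N$ are not treated.

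PACS numbers 47.27.Jv, 05.45.-a, 02.50.-r

In the inertial range of a turbulent flow, the $p$-th moment of the velocity increments scales with the separation as $r^{\zeta_p}$. Kolmogorov's 1941 theory (K41) gives $\zeta_p=p/3$ [1], and the measured exponents depart from this value. The oldest description of the departure is the lognormal model [2],
$$\zeta_p=\frac p3-\frac{\mu}{18}\,p(p-3),\tag{1}$$
which rests on a statistical hypothesis about the dissipation. To derive such corrections from equations of motion one looks for a parameter that makes them small.

One candidate is the number $N$ of coupled copies of the flow. Kraichnan coupled the copies randomly and obtained the direct-interaction approximation (DIA) at $N=\infty$ [3]. Mou and Weichman [4] used instead the deterministic $SO(3)$ vertex of Amit and Roginsky [5]. Eyink carried this spherical model over to shell models, whose DIA has K41 solutions, and proposed to expand the anomalous corrections in powers of $N^{-1/2}$ [6]. Pierotti simulated a spherical GOY model with up to 21 replicas and found corrections linear in $1/N$ [7]. Vanishing corrections were later seen in simulations with random couplings as well [8].

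To our knowledge the $1/N$ law has remained a numerical observation, and its dependence on $p$ has not been derived. The diagrammatic approach rests on a suppression of non-melonic graphs that is listed as unproved in [9,10], and it is only formal in the coupling. Rigorous closed equations are known for the related dynamics of spin glasses with random couplings [11]. Perturbative anomalous exponents have been obtained for a stochastic shell model with a different small parameter [12]. Here we treat the fluctuations of the spherical model directly, without diagrams.

Let $J$ be even and $N=2J+1$. In a real orthonormal basis of the spin-$J$ representation, the Clebsch-Gordan coefficients form a real, symmetric, invariant tensor $T_{ijl}$. Let $T_i$ be the matrix $(T_{ijl})_{jl}$ and $T(y)=\sum_iy_iT_i$. The normalization is $\mathrm{tr}\,T_iT_j=\delta_{ij}$. With $u_n\in\mathbb C^N$ and $k_n=k_02^n$, the model of [7] is
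$$\dot u_n=-\nu k_n^2u_n+ik_n\Big[T(u_{n+1})u_{n+2}-\frac\varepsilon2T(u_{n-1})u_{n+1}-\frac{1-\varepsilon}4T(u_{n-1})u_{n-2}\Big]^*+f\delta_{n1},\tag{2}$$
for $1\le n\le N_s$, with $u_n=0$ outside this range. The energy flux per replica is $k_n\Pi_n$, where
$$\Pi_n=-\Delta_{n+1}-\frac{1-\varepsilon}2\Delta_n,\qquad \Delta_n=\frac1N\,\mathrm{Im}\,[u_{n-1}\cdot T(u_n)u_{n+1}].$$

We take the force constant in time. All real components of $f$ and $u_n(0)$ are independent centered Gaussian variables, with variances $f_0^2>0$ and $q_n/2>0$. The structure functions are $\Sigma_p^n=E|\Pi_n(t)|^{p/3}$, and $\kappa$ denotes joint cumulants.

**Theorem.** *Fix $N_s$, $\nu\ge0$, $\varepsilon$, the variances and $t>0$, and let $N\to\infty$.*

*(i) For every $m\ge1$,*
$$N^{m-1}\kappa(\Pi_{n_1},\dots,\Pi_{n_m})=\sigma_{n_1\dots n_m}+O(N^{-1/9}).\tag{3}$$
*The constants are determined by DIA equations, and $\bar\Pi_n:=\sigma_n$ is the DIA flux. If $\bar\Pi_n\ne0$, then $\sigma_{nn}>0$.*

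*(ii) If $\bar\Pi_n\ne0$, then for every real $p>0$ and every $m\ge1$,*
$$\ln\Sigma_p^n-\frac p3\ln\Sigma_3^n=p(p-3)\sum_{j=1}^m\frac{Q_j^n(p)}{N^j}+O(N^{-m-1}).\tag{4}$$
*Here $Q_j^n$ is a polynomial of degree at most $j-1$, whose coefficients depend on $N$ and converge with error $O(N^{-1/9})$. The first is $Q_1^n=\gamma_n/18$, where*
$$\gamma_n=\frac{N\,\mathrm{Var}\,\Pi_n}{(E\Pi_n)^2}\longrightarrow\frac{\sigma_{nn}}{\bar\Pi_n^2}>0 .$$

*(iii) For given $m$ and $p$, the same statements hold when the force is kept fixed and only the initial velocities are averaged. They hold for a set of forces whose probability tends to one, with other constants that do not depend on the force chosen.*

Let $-\zeta_p$ be the least-squares slope of $\ln\Sigma_p^n$ against $\ln k_n$ over any fixed range of shells with $\bar\Pi_n\neq0$. Let $\mu_N$ be the corresponding slope of $\gamma_n$. Then $\mu_N$ converges, and (4) gives
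$$\boxed{\ \frac p3\,\zeta_3-\zeta_p=\frac{\mu_N}{18N}\,p(p-3)+O(N^{-2}).\ }\tag{5}$$
For a constant mean flux $\zeta_3=1$, and (5) is the lognormal law (1) with $\mu=\mu_N/N$.

The proof has three parts. We first show that the tensor $T$ has a smoothing property. We use it to control the tangent dynamics and to obtain the DIA with an error bound. Finally we express each cumulant of the flux as a mean value in a larger system of the same type.

We write $\langle y,z\rangle=y\cdot z/N$ and $\mathrm{tr}_N=\mathrm{tr}/N$. The operator norm is $\|B\|$, the Schatten norm is $\|B\|_q$, and $[B]_q=N^{-1/q}\|B\|_q$. Constants implied by $\lesssim$ do not depend on $N$. By Schur's lemma, invariant vectors vanish and invariant matrices are scalar. Define
$$M_B=\sum_{jl}B_{jl}\,T_j\otimes T_l,\qquad M=M_I,\qquad \Theta(B,B')_{ii'}=\sum T_{ijl}T_{i'j'l'}B_{jj'}B'_{ll'}.$$
The operators $M_B$ are symmetric, and $\Theta(B,B')=\Theta(B',B)$.

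**Lemma 1.** *(a) $\|M\|_8\lesssim1$. (b) $\|T(y)\|\lesssim N^{-1/18}|y|$. (c) For all $N\times N$ matrices,*
$$\|(B_1\otimes B_2)M_{B_0}(B_3\otimes B_4)\|_8\lesssim\prod_{i=0}^4[B_i]_{80}.$$

*Proof.* (a) On the spin-$\ell$ subspace, $0\le\ell\le2J$, the operator $M$ equals
$$\lambda_\ell=(-1)^\ell N\begin{Bmatrix}\ell&J&J\\J&J&J\end{Bmatrix}$$
by [13, eq. (7.1.6)]. These are also the ladder eigenvalues considered in [10]. Put $\rho_\ell=\sqrt{2\ell+1}\,\lambda_\ell$. Then $\rho_0=1$ and $\sum\rho_\ell^2=\mathrm{tr}\,M^2=N$. The three-term recurrence of the $6j$ symbols [14] becomes
$$\alpha_{\ell+1}\rho_{\ell+1}+\alpha_\ell\rho_{\ell-1}=\beta_\ell\rho_\ell,\qquad \alpha_\ell=\frac{\ell(1-\ell^2/N^2)}{\sqrt{4\ell^2-1}},\quad\beta_\ell=\frac{N^2-1-2\ell(\ell+1)}{2N^2},$$
with $\alpha_0=0$.

For $1\le\ell\le N/2+1$ and large $N$ we have $\alpha_\ell\ge1/3$ and $|\beta_\ell|\le1/2$. Hence
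$$H_\ell=\alpha_\ell(\rho_\ell^2+\rho_{\ell-1}^2)-\beta_\ell\rho_\ell\rho_{\ell-1}$$
is comparable to $\rho_\ell^2+\rho_{\ell-1}^2$. It would be conserved if the coefficients were constant, so $|H_{\ell+1}-H_\ell|\lesssim(\ell^{-3}+N^{-1})H_\ell$. Therefore $|\rho_\ell|\lesssim1$ for $\ell\le N/2$.

Let $|\rho_\ell|$ be largest at $\ell=L$, and suppose $L>N/2$. The recurrence gives $|\beta_L|\le\alpha_L+\alpha_{L+1}$, which forces $L<0.9N$. Put $\cos\varphi=\beta_L/(\alpha_L+\alpha_{L+1})$. At $\ell=L\pm j$ the coefficients differ from their values at $L$ by $O(j/N)$. Variation of constants and $|\sin j\varphi/\sin\varphi|\le j$ give, for $j\le N^{1/3}$,
$$\rho_{L+j}+\rho_{L-j}=2\rho_L\,[\cos j\varphi+O(j^3/N)].$$
One of $|\cos j\varphi|$ and $|\cos2j\varphi|$ is at least $1/2$. So the number of indices with $|\rho_\ell|\ge|\rho_L|/4$ is at least a constant times $N^{1/3}$, and $\rho_L^2\lesssim N^{2/3}$. This bound also holds if $L\le N/2$. Thus
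$$\|M\|_8^8=\sum_\ell\frac{\rho_\ell^8}{(2\ell+1)^3}\lesssim1+N^{-3}\rho_L^6\sum_\ell\rho_\ell^2\lesssim1.$$

(b) Let $P$ project on the eigenvalues of $M$ of modulus above $\delta$. Its rank is $O(\delta^{-8})$. Its partial trace is scalar, so $|P(y\otimes y)|^2\le\mathrm{rank}\,P/N$ for a unit vector $y$. For unit $y,z$,
$$|T(y)z|^2=(y\otimes y)\cdot M(z\otimes z)\lesssim\delta+\delta^{-8}/N.$$
Take $\delta=N^{-1/9}$.

(c) The tensor $S_{j_1\dots j_8}=\mathrm{tr}(T_{j_1}\cdots T_{j_8})$ is invariant, $|S|^2=\mathrm{tr}\,M^8$, and $\mathrm{tr}\,M_B^8=S\cdot B^{\otimes8}S$. By the arithmetic-geometric mean inequality, $(B^TB)^{\otimes8}$ is bounded by the average of the eight operators $(B^TB)^8$ acting on a single index. Schur's lemma then gives $|B^{\otimes8}S|^2\le|S|^2[B]_{16}^{16}$. Hence $\|M_B\|_8\lesssim[B]_{16}$.

Next put $R=(B_1^TB_1)^4$ and $S^R_{j_1\dots j_8}=\mathrm{tr}(RT_{j_1}\cdots T_{j_8})$. The Araki-Lieb-Thirring inequality [15] gives
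$$\|(B_1\otimes I)M_B\|_8^8\le\mathrm{tr}[(R\otimes I)M_B^8]=S^R\cdot B^{\otimes8}S.$$
Since $2R\otimes R\le R^2\otimes I+I\otimes R^2$, Schur's lemma also gives
$$|S^R|^2=\mathrm{tr}[(R\otimes R)M^8]\le|S|^2\,\mathrm{tr}_NR^2.$$
So $\|(B_1\otimes I)M_B\|_8\lesssim[B_1]_{16}\|B\|$, and likewise for the other three outer positions.

The five-linear map in (c) is therefore bounded when any one argument is measured by $[\cdot]_{16}$ and the others by the operator norm. Multilinear complex interpolation between these five bounds, with equal weights [16], proves (c). ∎

We use four standard facts about a standard Gaussian vector $g$ [17,18]. Let $g'$ be an independent copy and $g^\theta=\theta g+\sqrt{1-\theta^2}\,g'$. Let $\partial_h$ be the derivative in the direction $h$. All functions below are Lipschitz.

- **(G1)** If $\phi$ has Lipschitz constant $L$, then $P(|\phi-E\phi|>s)\le2e^{-s^2/2L^2}$.
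- **(G2)** $\partial_\theta E[\phi(g)\psi(g^\theta)]=E[\nabla\phi(g)\cdot\nabla\psi(g^\theta)]$. Integration over $0\le\theta\le1$ gives the covariance of $\phi$ and $\psi$.
- **(G3)** For any norm and $q\ge1$, $E\|Y-EY\|^q\le(\pi/2)^qE\|\partial_{g'}Y\|^q$ (Maurey-Pisier).
- **(G4)** For fixed $N\times N$ matrices $Y_i$, the noncommutative Khintchine inequality gives
$$E\Big\|\sum g_iY_i\Big\|_8^8\lesssim\mathrm{tr}\Big(\sum Y_i^TY_i\Big)^4+\mathrm{tr}\Big(\sum Y_iY_i^T\Big)^4.$$
For symmetric $Y_i$ it also gives $E\|\sum g_iY_i\|\lesssim\sqrt{\ln N}\,\|\sum Y_i^2\|^{1/2}$.

It is useful to consider every system of finitely many vectors $x_a\in\mathbb R^N$ of the form
$$\dot x_a=\Lambda_{ab}(t)x_b+A_{abc}(t)T(x_b)x_c,\qquad x_a(0)=\Gamma_{ab}\,g_b,\qquad0\le t\le t_1.\tag{6}$$
Repeated indices are summed. The $g_b$ are independent standard Gaussian vectors, and $A_{abc}=A_{acb}$. The coefficients are bounded, piecewise continuous and independent of $N$. Model (2) is of this form, with $\mathrm{Re}f$ and $\mathrm{Im}f$ as two constant variables.

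The DIA equations for (6) are, for $t\ge s$,
$$\partial_tC_{ab}(t,s)=\Lambda_{ac}C_{cb}(t,s)+A_{acd}W_{cdb}(t,t,s),\tag{7}$$
$$\partial_tG_{ab}(t,s)=\Lambda_{ac}G_{cb}(t,s)+4A_{acd}(t)\int_s^tA_{a'c'd'}(r)\,G_{da'}(t,r)C_{cc'}(t,r)G_{d'b}(r,s)\,dr,\tag{8}$$
$$W_{abc}(t,t',t'')=2\int_0^tA_{a'b'c'}(r)\,G_{aa'}(t,r)C_{bb'}(t',r)C_{cc'}(t'',r)\,dr+\text{cyclic}.\tag{9}$$
The two cyclic terms permute the pairs $(a,t)$, $(b,t')$, $(c,t'')$. The side conditions are $G(s,s)=I$, $C(0,0)=\Gamma\Gamma^T$ and $C(s,t)=C(t,s)^T$. The derivative of $C(t,t)$ is the right side of (7) at $s=t$ plus its transpose.

Integrating first along the diagonal and then in $t$ turns these equations into a Volterra system that is Lipschitz on bounded sets. It has a unique local solution, which continues as long as it is bounded. By Gronwall's lemma, a bounded solution changes by $O(\delta)$ under an $O(\delta)$ perturbation of the equations or data.

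A bound on $C$ implies a bound on $G$. Indeed, by (8), $b=\sup e^{-\eta(t-s)}|G(t,s)|$ satisfies $b\le1+O((b+b^2)/\eta)$, so $b\le2$ for large $\eta$ by continuity in time. We call (6) *admissible* if the DIA solution exists on all of $[0,t_1]$.

Let $U_{ab}(t,s)=\partial x_a(t)/\partial x_b(s)$ be the blocks of the tangent flow, whose generator has blocks $\Lambda_{ab}+2A_{acb}T(x_c)$. The Jacobian $\partial x(t)$ with respect to $g$ is $U(t,0)\Gamma$, and
$$\partial_hU_{ab}(t,s)=2\int_s^tA_{a'c'd'}(r)\,U_{aa'}(t,r)\,T(\partial_hx_{c'}(r))\,U_{d'b}(r,s)\,dr.\tag{10}$$
Put $K=(\ln N)^{2/3}$ and
$$\Phi_\tau=\min\Big\{K,\ \max_a\sup_{s\le\tau}\|T(x_a(s))\|\Big\}.$$
Since $|x_a|\le\sqrt N\|T(x_a)\|$, the solution cannot blow up before $\Phi$ reaches $K$, and $\Phi_\tau$ is continuous in $\tau$ and $g$. Where $\Phi_\tau<K$ we have $\|U\|\le e^{O(K)}=N^{o(1)}$ up to time $\tau$. By Lemma 1(b), $\Phi_\tau$ is thus globally Lipschitz in $g$, with constant $N^{-1/18+o(1)}$.

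Suppose for the moment that
$$E\Phi_\tau\le K/2.\tag{11}$$
By (G1), the event $\Phi_\tau>2K/3$ then has probability at most $\exp(-N^{1/10})$ for large $N$. Let $\chi$ be the continuous function of $\Phi_\tau$ that equals 1 below $2K/3$, equals 0 above $3K/4$, and is linear in between.

From now on each random quantity is tacitly multiplied by $\chi$, or by the product of the cutoffs when several copies of $g$ occur. This preserves covariance under rotations and makes the quantity Lipschitz. Terms containing $\nabla\chi$, or a difference of powers of $\chi$, are bounded by a power of $N$ and are supported on the event just described. Their expectations decay faster than any power of $N$. We call such terms negligible and omit them.

A *word* is a product of a bounded number of factors. Each factor is a block of $U$ or $U^T$, or a matrix $e^{\lambda T(x_a(s))}$ with bounded $\lambda$, taken at times up to $\tau$ and evaluated at $g$ or $g^\theta$. Every word $B$ has norm at most $N^{o(1)}$. By (10) and Duhamel's formula,
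$$\partial_hB=\int B_1\,T(\partial_hw)\,B_2\,d\omega.\tag{12}$$
Here $B_1,B_2$ are words, $w$ is one of the vectors $x_c(r)$, and $\omega$ is a deterministic signed measure of bounded mass. Write $\bar B=E\,\mathrm{tr}_NB$.

**Lemma 2.** *Assume (11). For words $B,B'$,*
$$E\|\Theta(B,B')-\bar B\bar B'I\|_8^8\le N^{o(1)}.\tag{13}$$
*If $B$ contains no exponentials and $E[U_{ab}]_q^q\lesssim1$ for every $q$, uniformly in the times, then $E\|\Theta(B,I)-\bar BI\|_8^8\lesssim1$.*

*Proof.* Put $Y=\Theta(B,B')$. Its mean is scalar. By (G3) and (G4), to bound $Y-EY$ it suffices to bound the 8-norm of the linear map $z\mapsto(\partial_iY\,z)_i$, where $i$ runs over the Gaussian coordinates, and of the same map for $Y^T=\Theta(B^T,B'^T)$.

By (12) and the symmetry of $\Theta$, this map is a superposition of maps of the form
$$z\mapsto\big(\Theta(B_1T(De_i)B_2,\,B')\,z\big)_i,$$
where $D$ is a block of $\partial w$. Writing out the indices shows that such a map equals
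$$(D^T\otimes I)\,M_{B_1^T}\,(B_2\otimes B')\,\mathcal T,$$
where $\mathcal T:\mathbb R^N\to\mathbb R^N\otimes\mathbb R^N$ is the isometry defined by $T$. By Lemma 1(c), its 8-norm is $\lesssim[D]_{80}[B_1]_{80}[B_2]_{80}[B']_{80}$. This is always at most $N^{o(1)}$. Under the extra hypothesis its moments are bounded, by Hölder's inequality.

It remains to identify $EY$. Since $\mathrm{tr}\,\Theta(B,I)=\mathrm{tr}\,B$, we have $E\Theta(B,I)=\bar BI$, which settles the case $B'=I$. In general $\mathrm{tr}\,Y=\mathrm{tr}[B^T\Theta(B',I)]$. The case already settled and the inequality $|\mathrm{tr}_N(BZ)|\le N^{-1/8}\|B\|\,\|Z\|_8$ give $\bar Y=\bar B\bar B'+O(N^{-1/8+o(1)})$. This proves (13). ∎

**Lemma 3.** *Assume (11). Let $z$ be one of the vectors $x_a(s)$, and let $B$ be a word with derivative (12). Then*
$$E\,\mathrm{tr}_N[T(z)B]=\int E\langle z,w\rangle\,\bar B_1\bar B_2\,d\omega+O(N^{-1/8+o(1)}).$$

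*Proof.* The mean of $z$ is zero. Apply (G2) to $z_i$ and $\mathrm{tr}(T_iB)$, with a fresh copy of all the Gaussian variables, and sum over $i$. Since $\mathrm{tr}(T_iB_1T_jB_2)=\Theta(B_1,B_2^T)_{ij}$, the left side equals
$$\int d\omega\int_0^1d\theta\ E\,\mathrm{tr}_N[\Xi^T\,\Theta(B_1,B_2^T)],\qquad\Xi=(\partial z)(g^\theta)\,(\partial w)(g)^T.$$
We have $\|\Xi\|\le N^{o(1)}$, so (13) allows us to replace $\Theta$ by $\bar B_1\bar B_2I$ with the stated error. By (G2) again, $\int_0^1E\,\mathrm{tr}_N\Xi\,d\theta=E\langle z,w\rangle$. ∎

**Proposition.** *For an admissible system and large $N$, (11) holds with $\tau=t_1$. The quantities*
$$E\langle x_a(t),x_b(s)\rangle,\qquad \bar U_{ab}(t,s),\qquad E\langle x_a(t),T(x_b(t'))x_c(t'')\rangle$$
*differ from $C$, $G$, $W$ by $O(N^{-1/9})$. The bounds are uniform over compact sets of admissible $\Gamma$.*

*Proof.* We assume (11) for some $\tau\le t_1$, prove the approximation up to time $\tau$, and then improve (11).

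Let $C,G,W$ temporarily denote the three finite-$N$ quantities. Equation (7) follows directly from (6). Lemma 3, applied to $E\,\mathrm{tr}_N[T(x_c)U_{db}]$ with (10), gives (8) up to $O(N^{-1/8+o(1)})$.

For (9), put $X=x_a(t)$, $Y=x_b(t')$ and $Z=x_c(t'')$. By (G2),
$$E\langle X,T(Y)Z\rangle=\int_0^1E\,\mathrm{tr}_N\big[T(Z)\,\partial Y\,(\partial X)(g^\theta)^T\big]\,d\theta+(Y\leftrightarrow Z).$$
Let $C^\theta$ be the correlation between the solutions with data $g$ and $g^\theta$. Then $C^0=0$ and $C^1=C$. By (G2), $\partial_\theta C^\theta$ is the mean normalized trace of the product of the two Jacobians. Apply Lemma 3 to the integrand. The derivative of $\partial Y$ contributes
$$2\int_0^{t'}A_{b'c'a'}\,G_{bb'}(t',r)\,C_{cc'}(t'',r)\,\partial_\theta C^\theta_{aa'}(t,r)\,dr,$$
which integrates over $\theta$ to one cyclic term of (9). The exchange $Y\leftrightarrow Z$ gives the other. The derivative of $(\partial X)(g^\theta)$ contributes
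$$2\int_0^{t}A_{a'b'c'}\,G_{aa'}(t,r)\,C^\theta_{cc'}(t'',r)\,\partial_\theta C^\theta_{bb'}(t',r)\,dr.$$
Together with its exchanged version, this is a total $\theta$-derivative, and it integrates to the term displayed in (9). Thus (7)–(9) hold up to $O(N^{-1/8+o(1)})$. Stability gives the asserted approximation up to time $\tau$. In particular $E\langle x_a,x_a\rangle\lesssim1$.

Next put $\phi(\lambda)=E\,\mathrm{tr}_Ne^{\lambda T(x_a(s))}$. For bounded $\lambda$, Lemma 3 gives
$$\phi'(\lambda)=\lambda\,E\langle x_a,x_a\rangle\int_0^1\phi(r\lambda)\,\phi((1-r)\lambda)\,dr+o(1).$$
The integrand is at most $\phi(\lambda)$ by Hölder's inequality. So $\phi(\pm\lambda_0)\lesssim1$ for every fixed $\lambda_0$, and
$$E\,\mathrm{tr}_N(1+|T(x_a)|)^q\lesssim(q/\lambda_0)^q$$
with a constant independent of $q$.

Now expand $U$ in its time-ordered series, and use Hölder's inequality for the norms $(E[\cdot]_q^q)^{1/q}$. The term of order $j\geq1$ has norm $\lesssim(c_0jq/\lambda_0)^j/j!$, where $c_0$ depends only on the coefficients and $t_1$. The series converges for $\lambda_0>ec_0q$. Hence $E[U_{ab}]_q^q\lesssim1$ for every $q$.

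Finally put $Q=\partial x_a\,\partial x_a^T$, a linear combination of words without exponentials. We have $\sum_i(\partial_iT(x_a))^2=\Theta(Q,I)$ and $ET(x_a)=0$. By (G3), (G4) and the second part of Lemma 2,
$$E\|T(x_a(s))\|\lesssim\sqrt{\ln N}\ E\|\Theta(Q,I)\|^{1/2}\lesssim\sqrt{\ln N}.$$
The norm on the left, with its cutoff, has Lipschitz constant $N^{-1/18+o(1)}$. By (G1) it exceeds its mean by 1 only with negligible probability. On the support of $\chi$, the time derivative of $T(x_a)$ has norm at most $N$. A union bound over a time grid of mesh $1/N$ therefore gives $E\Phi_\tau\lesssim\sqrt{\ln N}$, uniformly in $\tau$.

For large $N$, (11) thus implies $E\Phi_\tau\le K/4$. It holds at $\tau=0$ by (G4), and $E\Phi_\tau$ is continuous in $\tau$. So it holds up to $t_1$. ∎

In an admissible system, (G3) gives
$$\mathrm{Var}\,\langle x_a(t),x_b(t)\rangle\le N^{-1+o(1)}.\tag{14}$$
This yields a criterion. *A system is admissible if and only if there is an $R$ such that, for each $t\le t_1$, with probability tending to one the solution exists up to $t$ and $\sum_a\langle x_a(t),x_a(t)\rangle\le R$.* Necessity follows from the Proposition and (14). For sufficiency, apply them on compact subintervals of the existence interval of the DIA solution. They give $\mathrm{tr}\,C(t,t)\le R$, and Cauchy-Schwarz bounds $C(t,s)$. Then $G$ is bounded too, and the solution continues.

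Energy conservation in (2) gives $|u(t)|\le|u(0)|+t|f|$. So the shell model is admissible on every time interval, and the cutoff changes the moments of $\Pi_n$ negligibly.

Three operations preserve admissibility:

1. appending a time interval during which the variables are frozen, or retrace their past evolution;
2. juxtaposing systems whose Gaussian data may be correlated;
3. adjoining variables $v$ that start from zero, do not act on $x$, and obey an equation of type (6) that is affine in $v$.

The first two preserve the criterion. For the third, the DIA equations of $x$ are unchanged and $G_{xv}=0$. Equation (8) for $G_{vv}$ involves only $G_{vv}$ and $C_{xx}$, so $G_{vv}$ is bounded as before. Under a rescaling of $v$, the blocks $G_{vx}$ and $C_{vx}$ have degree one and $C_{vv}$ has degree two, while no nonzero coefficient has negative degree. By homogeneity, the equations for $(G_{vx},C_{vx})$ are affine in these unknowns, and the equation for $C_{vv}$ is affine in $C_{vv}$. Linear Volterra systems have global solutions.

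*Proof of the Theorem.* Call an *observable* a fixed linear combination of products $x_a\cdot x_b$ of the final values of an admissible system. The quantity $N\Pi_n(t)$ is an observable: freeze the system for a unit time and adjoin variables with $\dot v=T(x_b)x_c$.

If $F$ and $F'$ are observables, so is $\nabla F(g^\theta)\cdot\nabla F'(g)$. To see this, freeze the system and load the linear expression $\partial F/\partial x$ into new variables $v$. Then retrace the evolution of $x$, while $v$ follows the adjoint equation
$$\dot v_a=\Lambda_{ba}v_b+2A_{bca}T(x_c)v_b,$$
with the coefficients taken at the retraced time. At the end $\Gamma^Tv=\nabla F$. Do the same for $F'$ and juxtapose the two systems, with data $g^\theta$ and $g$. Only operations 1–3 have been used, and $\theta$ enters only through the initial data.

We now use the Gaussian cumulant recursion, a multivariate form of that in [18]. Apply (G2) to $F_1$ and $\exp\sum_{j\ge2}\lambda_jF_j$, divide by the mean of the exponential, and differentiate once in each $\lambda_j$ at zero. This gives
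$$\kappa(F_1,\dots,F_m)=\sum_{j=2}^m\int_0^1\kappa\big(\nabla F_1(g^\theta)\cdot\nabla F_j(g),\,F_2,\dots,\widehat{F_j},\dots,F_m\big)\,d\theta,\tag{15}$$
where the hat denotes omission. The right side contains cumulants of $m-1$ observables. Passing to the cutoffs of the larger systems costs a negligible error.

After $m-1$ steps, the cumulant is a finite sum of integrals, over $[0,1]^{m-1}$, of means of single observables. By the Proposition, each mean is $N$ times a DIA correlation, up to $O(N^{8/9})$ uniformly in the parameters. Taking $F_j=N\Pi_{n_j}$ proves (3).

For positivity, put $w=\nabla(N\Pi_n)$. By (15),
$$\sigma_{nn}=\int_0^1V(\theta)\,d\theta,\qquad V(\theta)=\lim_{N\to\infty}E\langle w(g),w(g^\theta)\rangle.\tag{16}$$
The Hermite expansion of $w$ shows that $V\ge0$, and $V$ is continuous by stability of the DIA solution. Since $\Pi_n$ is cubic in the shell variables, Euler's identity gives
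$$3\Pi_n=\langle z,w\rangle,\qquad z=\Gamma^{-1}U(t,0)^{-1}\hat x(t),$$
where $\hat x$ is $x$ with its force components set to zero. The vector $z$ is obtained by retracing the tangent equation, so it belongs to an admissible system and $E\langle z,z\rangle\lesssim1$. By Cauchy-Schwarz, $\bar\Pi_n\ne0$ implies $V(1)>0$, and hence $\sigma_{nn}>0$. This proves (i).

For (ii), put $s=p/3$ and $\xi=\Pi_n/E\Pi_n-1$. By (3), the $j$-th cumulant of $\xi$ is $b_jN^{1-j}$ for $j\ge2$, where $b_j$ converges with error $O(N^{-1/9})$ and $b_2=\gamma_n$. In particular $E\xi^{2j}=O(N^{-j})$ for every $j$. Taylor's formula, with the region $|\xi|>1/2$ controlled by high moments, gives
$$E|1+\xi|^s=\sum_{j=0}^{2m+1}\binom sjE\xi^j+O(N^{-m-1}).$$
Hence $\ln E|1+\xi|^s=\sum_{j\le m}P_j(s)N^{-j}+O(N^{-m-1})$, where the $P_j$ are universal polynomials in $s$ and the $b$'s.

To find their degree, let $s$ be a positive integer. Then $E(1+\xi)^s$ is a sum over families of disjoint subsets of $\{1,\dots,s\}$, each with at least two points, where a subset of size $l$ has weight $b_lN^{1-l}$. By Mayer's formula, its formal logarithm is a sum over connected clusters of overlapping subsets. A cluster of order $N^{-j}$ covers between 2 and $j+1$ points. So $P_j$ is a linear combination of $\binom s2,\dots,\binom s{j+1}$, for integer $s$ and therefore for all $s$. It has degree at most $j+1$ and vanishes at $s=0$ and $s=1$. Since $P_1=b_2s(s-1)/2$, this proves (4).

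For (iii), use (15) conditionally on $f$, differentiating and resampling only the initial velocities. The conditional cumulants become integrals of conditional means of observables, in systems whose copies share the force. After division by $N$, these integrals differ from their unconditional values by $N^{-1/2+o(1)}$ in mean, by (14). Markov's inequality bounds this difference by $N^{-1/9}$, and controls the negligible errors, for a set of forces whose probability tends to one. The vector $z$ has no force components, so the positivity argument is unchanged. Part (ii) uses only finitely many cumulants for given $m$ and $p$. ∎

The condition $\bar\Pi_n\ne0$ is not vacuous. From (9), the limiting mean of $\Delta_n$ starts from zero with time derivative
$$k_{n-1}\,[\,q_nq_{n+1}-\varepsilon q_{n-1}q_{n+1}-(1-\varepsilon)q_{n-1}q_n\,].$$
For a strictly decreasing initial spectrum and $0\le\varepsilon\le1$ this is negative. So $\bar\Pi_n>0$ for $2\le n\le N_s-2$, at least for small $t>0$.

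The Theorem shows how normal scaling is restored. The expansion of [6] allows half-integer powers of $N$ in each $\zeta_p$. A shift of the mean flux, however, cancels from the left side of (4), which is governed by the relative variance, of order exactly $1/N$. Any correction of an order between $N^{-1}$ and $N^{-2}$ has the same factor $p(p-3)$. If $\mu_N$ has a nonzero limit, the ratio of the corrections (5) at orders $p$ and 6 is $p(p-3)/18+O(1/N)$, with no adjustable parameter.

By (3), the variables $\sqrt N(\Pi_n-E\Pi_n)$ are jointly Gaussian in the limit. The instantaneous exponent of [7] is an average of $\log_2|\Pi_n/\Pi_{n+1}|$. On shells with nonzero mean flux its distribution therefore has width $O(N^{-1/2})$, which is consistent with the sharpening peak reported there.

In summary, for the spherical shell model the $1/N$ rate and the lognormal form of the leading correction follow from the equations of motion, and the coefficient is fixed by (16). The argument applies equally to cubic observables of any finite quadratic system whose nonlinearity conserves energy. The limit $N\to\infty$ is taken at fixed time and number of shells, and our constants are not uniform in either. The simulations of [7] use long time averages and one particular force vector, and the Theorem does not cover that setting. We have not determined the sign or the value of $\lim\mu_N$. To obtain asymptotic inertial-range exponents one would also need to show that $\gamma_n$ grows linearly with $n$ in a stationary cascade, and to justify exchanging the limits.
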